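\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sg}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Rigidity for Small Signature Difference]{A Short Proof of Rigidity for Mappings between Hyperquadrics with Small Signature Difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Baouendi, Ebenfelt and Huang on holomorphic mappings between hyperquadrics with small signature difference (Theorem \ref{main}). The side-preserving and side-reversing cases are treated together, each in its full range of signatures. We show that the quotient of the two defining functions has rank one on every Segre variety based on the source, and that these varieties join an open set of pairs of points. The same argument yields the accompanying Hopf lemma (Theorem \ref{main2}).
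\end{abstract}

\maketitle

\section{Introduction}

Baouendi and Huang \cite{BH} discovered that CR transversal mappings between hyperquadrics of the same positive signature are rigid in every codimension. Baouendi, Ebenfelt and Huang \cite{BEH} then showed that, when the signature is allowed to grow by a small amount, such a mapping is still linear up to a component that cancels in the defining equation of the target. Their proof is a long induction on weighted Taylor expansions. It relies on Huang's lemma \cite{Hu}, on the normalizations of \cite{BH}, and on a uniqueness theorem for the Chern--Moser operator from \cite{EHZ}.

Two other approaches have appeared since. Huang, Lu, Tang and Xiao \cite{HLTX2} generalized the theorem, building on their boundary characterization of isometric embeddings between indefinite hyperbolic spaces \cite{HLTX1}. Gao and Ng \cite{GN1} found a coordinate-free argument, the simplest one known to us. They pass from null planes to arbitrary planes through the Shilov boundary of a type I domain. They then use a hyperplane restriction theorem (\cite{GN2}; see \cite{Ga1} for a direct proof of the case needed) and the linearity of mappings that send lines to lines. In the notation below, the hypothesis of \cite[Theorem 1.1(ii)]{GN1} is $\ell'<2\ell$, whereas the side-reversing case of \cite{BEH} allows all $\ell'<n-1$. In this paper we prove both cases by one argument, which uses no induction and none of the results just mentioned.

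We first fix notation. For $z,\xi\in\C^{n-1}$, put
$$
\la z,\xi\ra_\ell:=-\sum_{j=1}^{\ell}z_j\bar\xi_j+\sum_{j=\ell+1}^{n-1}z_j\bar\xi_j,
$$
and write $z=(z',z'')\in\C^\ell\times\C^{n-1-\ell}$. The hyperquadric and its upper side are
$$
\HH^n_\ell:=\{(z,w)\in\C^n\colon \im w=\la z,z\ra_\ell\},\qquad
\Sg^n_\ell:=\{(z,w)\in\C^n\colon \im w>\la z,z\ra_\ell\}.
$$
The group of germs of biholomorphisms fixing $0$ and preserving $\HH^N_{\ell'}$ is denoted by $\Aut_0(\HH^N_{\ell'})$. If $\psi$ is a vector with at most $k$ components, then $\psi_{[k]}:=(\psi,0,\ldots,0)\in\C^k$. The main theorem of \cite{BEH} reads as follows.

\begin{thm}\label{main}
Let $1<n<N$, $\ell\le (n-1)/2$ and $\ell'\le (N-1)/2$. Let $F=(f,g)\colon U\to\C^{N-1}\times\C$ be holomorphic on a connected neighborhood $U$ of $0\in\C^n$, with $F(0)=0$ and $F(\HH^n_\ell\cap U)\subset\HH^N_{\ell'}$. Put $\lambda:=\partial g/\partial w(0)$, which is a real number.
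\medskip

\noindent{\rm (a)} Suppose that $\lambda>0$. Then $\tau:=\ell'-\ell$ and $\sigma:=N-n-\tau$ are nonnegative. If $\ell'<2\ell$, then for some $\gamma\in\Aut_0(\HH^N_{\ell'})$,
\begin{equation}\label{nfa}
\gamma\circ F(z,w)=(z',\psi_{[\tau]},z'',\psi_{[\sigma]},w).
\end{equation}

\noindent{\rm (b)} Suppose that $\lambda<0$. Then $\tau:=\ell'-(n-1-\ell)$ and $\sigma:=N-n-\tau$ are nonnegative. If $\ell'<n-1$, then for some $\gamma\in\Aut_0(\HH^N_{\ell'})$,
\begin{equation}\label{nfb}
\gamma\circ F(z,w)=(z'',\psi_{[\tau]},z',\psi_{[\sigma]},-w).
\end{equation}

\noindent In both cases $\psi=\psi(z,w)$ is holomorphic near $0$ and has $\min(\tau,\sigma)$ components.
\end{thm}

\begin{rem}
The conditions $\tau\ge0$ and $\sigma\ge0$ are the signature inequalities of \cite[Theorem 1.1]{BEH}. When $\sigma\ge\tau$, as is always the case in (b), formulas \eqref{nfa} and \eqref{nfb} are exactly those of \cite{BEH}. In (a) it can happen that $\sigma<\tau$, for instance when $(n,\ell,N,\ell')=(6,2,7,3)$. There is then no room for two copies of a $\psi$ with $\tau$ components, and the formula of \cite{BEH} has to be read as \eqref{nfa}.
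\end{rem}

\begin{rem}\label{tau}
The hypothesis $\ell'<2\ell$ in (a) and the hypothesis $\ell'<n-1$ in (b) both say that $\tau<\ell$. The proof in fact uses only $\min(\tau,\sigma)<\ell$.
\end{rem}

We also recover the second theorem of \cite{BEH}, which concerns a point where transversality fails.

\begin{thm}\label{main2}
Let $F$ be as in Theorem \ref{main}, with $\HH^n_\ell\cap U$ connected and $\lambda=0$. Suppose that some $p\in\HH^n_\ell\cap U$ has a neighborhood $V\subset U$ for which one of the following holds:
\smallskip

\noindent{\rm (a)} $F(\Sg^n_\ell\cap V)\subset\Sg^N_{\ell'}$ and $\ell'<2\ell$;
\smallskip

\noindent{\rm (b)} $F(\Sg^n_\ell\cap V)\subset\C^N\setminus\overline{\Sg^N_{\ell'}}$ and $\ell'<n-1$.
\smallskip

\noindent Then $g\equiv0$.
\end{thm}

The proof of Theorem \ref{main} studies the quotient $A(Z,\Xi)$ of the polarized defining functions. We restrict $F$ to a Segre variety and project it away from its tangent space. A dimension count (Lemma \ref{null}) shows that the projection takes its values in a null subspace. This means that
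$$
|A(Z,\Xi)|^2=A(Z,Z)A(\Xi,\Xi)
$$
whenever $Z$ and $\Xi$ lie on a common Segre variety based on the source. Such pairs fill an open set, so the identity holds everywhere, and the normal form follows by linear algebra.

Several ingredients have precedents. The use of Segre varieties in mapping problems goes back to Webster \cite{We}, and moving the base point is a device of Huang \cite{Hu}. Lemma \ref{null} is a form of \cite[Lemma 2.3]{BEH}, which is derived there from \cite{BH}. We prove it directly, starting from the observation, basic to \cite{Ng} and \cite{GN1}, that null subspaces are sent into null subspaces. The link between rigidity and rank one of the quotient appears in work of Xiao \cite{Xi} and Gao \cite{Ga2}, and \cite{Ga2} also tests rank one on general hyperplanes. Our last step is a variant of the linear algebra of Calabi \cite{Ca} and D'Angelo \cite{DA}. What appears to be new is to apply Lemma \ref{null} once, to the whole restriction of $F$ to a Segre variety, and then to conclude with the two-point identity above. These two steps replace the induction of \cite{BEH} and the analysis of linear subspaces in \cite{GN1}.

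\section{Notation and a Basic Lemma}

A subspace of a Hermitian space is \emph{null} if the form vanishes identically on it, and a vector is null if it spans a null subspace. If a nondegenerate form has $\tau$ negative and $\sigma$ positive eigenvalues, then its null subspaces have dimension at most $\min(\tau,\sigma)$, since they meet definite subspaces trivially.

For $Z=(z,w)$ and $\Xi=(\xi,\eta)$ in $\C^n$, put
$$
\rho(Z,\Xi):=\frac{w-\bar\eta}{2i}-\la z,\xi\ra_\ell,\qquad Q_\Xi:=\{Z\colon\rho(Z,\Xi)=0\}.
$$
The hyperplane $Q_\Xi$ is the \emph{Segre variety} of $\Xi$. We define $\rho'$ on $\C^N$ in the same way, using $\ell'$.

Let $F$ be as in Theorem \ref{main}. The real-analytic function $\rho'(F(Z),F(Z))$ vanishes on $\HH^n_\ell$, so it is divisible by $\rho(Z,Z)$. Polarizing, we obtain a ball $\Omega$ centered at $0$ such that
\begin{equation}\label{basic}
\rho'(F(Z),F(\Xi))=A(Z,\Xi)\,\rho(Z,\Xi),\qquad Z,\Xi\in\Omega,
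\end{equation}
where $A$ is holomorphic in $(Z,\bar\Xi)$ and $A(\Xi,Z)=\overline{A(Z,\Xi)}$. We call $A$ the \emph{multiplier} of $F$. Setting $\Xi=0$ gives
\begin{equation}\label{g}
g(Z)=A(Z,0)\,w,\qquad \lambda=A(0,0).
\end{equation}

For $p=(a,b)\in\HH^n_\ell$, the translation $t_p(z,w):=(z+a,\,w+b+2i\la z,a\ra_\ell)$ satisfies $\rho(t_pZ,t_p\Xi)=\rho(Z,\Xi)$. It sends $0$ to $p$ and $Q_0$ onto $Q_p$. Denote the translations of the target by $t'$. Then
$$
F_p:=(t'_{F(p)})^{-1}\circ F\circ t_p
$$
is again a mapping as in Theorem \ref{main}, and its multiplier is $A(t_pZ,t_p\Xi)$.

\begin{lem}\label{null}
Let $1\le\ell\le(n-1)/2$, and let $E$ be a Hermitian space with no null subspace of dimension $\ell$. Let $\varphi\colon D\to E$ be holomorphic on a ball $D\subset\C^{n-1}$ centered at $0$, with $\varphi(0)=0$. If $\la\varphi(z),\varphi(\xi)\ra=0$ whenever $\la z,\xi\ra_\ell=0$, then $\la\varphi(z),\varphi(\xi)\ra=0$ for all $z,\xi\in D$.
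\end{lem}

\begin{proof}
The nonzero null vectors $\xi\in D$ form a real hypersurface, which is a set of uniqueness for antiholomorphic functions. It therefore suffices to fix such a $\xi$ and to show that $k(z):=\la\varphi(z),\varphi(\xi)\ra$ vanishes identically.

The vector $\xi$ lies in a null subspace $\Lambda$ of dimension $\ell$, namely the graph of a Euclidean isometry $\C^\ell\to\C^{n-1-\ell}$ sending $\xi'$ to $\xi''$. By hypothesis, $\varphi(\Lambda\cap D)$ spans a null subspace of $E$, which has dimension less than $\ell$. Thus the fiber
$$
S:=\{\zeta\in\Lambda\cap D\colon\varphi(\zeta)=\varphi(\xi)\}
$$
is defined by fewer than $\ell$ holomorphic equations in $\ell$ variables, and $\xi$ is not an isolated point of $S$.

If $S\cap\C\xi$ accumulates at $\xi$, then $\varphi$ is constant on the disc $\C\xi\cap D$. Hence $\varphi(\xi)=\varphi(0)=0$ and $k\equiv0$. Otherwise, $S$ meets infinitely many lines through $0$ in nonzero points. For each $\zeta\in S$, the function $k=\la\varphi(\cdot),\varphi(\zeta)\ra$ vanishes on $\zeta^\perp\cap D$. So $k$ vanishes on infinitely many hyperplanes through $0$, and so does each homogeneous term of its Taylor series. Again $k\equiv0$.
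\end{proof}

\section{Proof of Theorem \ref{main}}

We restrict \eqref{basic} to $Q_0=\{w=0\}$, where $g=0$ by \eqref{g}. Writing $f_0(z):=f(z,0)$ and $A_0(z,\xi):=A((z,0),(\xi,0))$, we get
\begin{equation}\label{segre}
\la f_0(z),f_0(\xi)\ra_{\ell'}=A_0(z,\xi)\la z,\xi\ra_\ell.
\end{equation}
Let $L:=df_0(0)$. Taking the terms of \eqref{segre} that are linear in $\bar\xi$, and then those that are also linear in $z$, we find
\begin{equation}\label{L}
\la f_0(z),L\xi\ra_{\ell'}=A_0(z,0)\la z,\xi\ra_\ell,\qquad
\la Lz,L\xi\ra_{\ell'}=\lambda\la z,\xi\ra_\ell.
\end{equation}

For the rest of this section assume that $\lambda\ne0$, and shrink $\Omega$ so that $A$ has no zeros. By \eqref{L}, the range of $L$ is a nondegenerate subspace of dimension $n-1$. The form on it has $\ell$ negative eigenvalues if $\lambda>0$, and $n-1-\ell$ if $\lambda<0$. In either case, the form on
$$
E:=(\ran L)^\perp\subset\C^{N-1}
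$$
has $\tau$ negative and $\sigma$ positive eigenvalues. In particular, $\tau\ge 0$ and $\sigma\ge0$. It remains to obtain the normal forms when $\tau<\ell$ (see Remark \ref{tau}). Note that then $\ell\ge1$ and $n-1\ge2$.

\begin{prop}\label{rankone}
If $\lambda\neq0$ and $\tau<\ell$, then
$$
\Delta(Z,\Xi):=A(Z,Z)A(\Xi,\Xi)-|A(Z,\Xi)|^2
$$
vanishes identically on $\Omega\times\Omega$.
\end{prop}

\begin{proof}
Put $\varphi(z):=f_0(z)-\lambda^{-1}A_0(z,0)Lz$. By \eqref{L}, $\varphi$ takes its values in $E$. Hence, by \eqref{segre} and \eqref{L},
$$
\la\varphi(z),\varphi(\xi)\ra_{\ell'}
=\Big(A_0(z,\xi)-\lambda^{-1}A_0(z,0)\overline{A_0(\xi,0)}\Big)\la z,\xi\ra_\ell.
$$
Since $\tau<\ell$, Lemma \ref{null} shows that the left side is zero. Thus $A_0(z,\xi)=\lambda^{-1}A_0(z,0)\overline{A_0(\xi,0)}$, and so $\Delta$ vanishes on $Q_0\times Q_0$ near $(0,0)$.

For $p\in\HH^n_\ell\cap\Omega$, the number $A(p,p)$ has the sign of $\lambda$, so the same argument applies to $F_p$. As $Q_p\cap\Omega$ is convex and $\Delta$ is real-analytic, it gives
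\begin{equation}\label{pairs}
\Delta(Z,\Xi)=0\quad\text{for all } p\in\HH^n_\ell\cap\Omega\text{ and } Z,\Xi\in Q_p\cap\Omega.
\end{equation}

The Segre variety of $p=(a,i\la a,a\ra_\ell)$ is parametrized by
$$
s_a(z):=\big(z,\ 2i\la z,a\ra_\ell-i\la a,a\ra_\ell\big).
$$
Choose linearly independent $z^0,\xi^0\in\C^{n-1}$ close to $0$. The mapping $(z,\xi,a)\mapsto(s_a(z),s_a(\xi))$ is a submersion at $(z^0,\xi^0,0)$, because $a\mapsto(\la z^0,a\ra_\ell,\la\xi^0,a\ra_\ell)$ maps onto $\C^2$. The pairs in \eqref{pairs} therefore contain a nonempty open subset of $\Omega\times\Omega$, and $\Delta\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Put $h(Z):=A(Z,0)/\lambda$. The identity $\Delta(Z,0)=0$ says that $A(Z,Z)=\lambda|h(Z)|^2$. Hence $A(Z,\Xi)=\lambda h(Z)\overline{h(\Xi)}$, by polarization.

Let $[\cdot,\cdot]$ be the nondegenerate Hermitian form on $\C^{n+1}$ determined by $[(1,Z),(1,\Xi)]=\rho(Z,\Xi)$, and define $[\cdot,\cdot]'$ on $\C^{N+1}$ from $\rho'$ in the same way. With $G:=(1,F)/h$, equation \eqref{basic} becomes
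$$
[G(Z),G(\Xi)]'=\lambda\,[(1,Z),(1,\Xi)].
$$
Write $G(Z)=T(1,Z)+\nu(Z)$, where $T\colon\C^{n+1}\to\C^{N+1}$ is linear and $\nu(Z)=O(|Z|^2)$. The right side of the last equation has degree at most one in $Z$ and in $\bar\Xi$. Comparing Taylor terms gives, for $x,y\in\C^{n+1}$,
\begin{equation}\label{split}
[Tx,Ty]'=\lambda[x,y],\qquad [\nu(Z),Ty]'=0,\qquad [\nu(Z),\nu(\Xi)]'=0.
\end{equation}

Define $J\colon\C^{n+1}\to\C^{N+1}$ by
$$
J(z_0,z,w):=\begin{cases}(z_0,z',0,z'',0,w)&\text{if }\lambda>0,\\ (z_0,z'',0,z',0,-w)&\text{if }\lambda<0,\end{cases}
$$
where the blocks of zeros have lengths $\tau$ and $\sigma$. Then $|\lambda|^{1/2}J$ multiplies the form by $\lambda$, just as $T$ does. By Sylvester's law of inertia, the orthogonal complements of $\ran T$ and $\ran J$ are isometric. So there is a linear isometry $\Gamma$ of $(\C^{N+1},[\cdot,\cdot]')$ with $\Gamma T=|\lambda|^{1/2}J$.

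The space $(\ran J)^\perp$ consists of the two omitted blocks $(u,v)\in\C^\tau\times\C^\sigma$, with the form $|u|^2-|v|^2$. By \eqref{split}, the values of $\Gamma\nu$ span a null subspace of it. Such a subspace is the graph of a Euclidean isometry from a subspace of $\C^\tau$ onto a subspace of $\C^\sigma$. After unitary changes of $u$ and $v$, which we absorb into $\Gamma$, we therefore have $\Gamma\nu=|\lambda|^{1/2}(\psi_{[\tau]},\psi_{[\sigma]})$, with $\psi$ holomorphic and having $\min(\tau,\sigma)$ components. Thus
$$
\Gamma(1,F(Z))=|\lambda|^{1/2}h(Z)\,(1,\Phi(Z)),
$$
where $\Phi$ is the right side of \eqref{nfa} or \eqref{nfb}. In particular, $\Gamma(1,0)=|\lambda|^{1/2}(1,0)$. The linear fractional transformation $\gamma$ induced by $\Gamma$ therefore belongs to $\Aut_0(\HH^N_{\ell'})$, and $\gamma\circ F=\Phi$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

Let $M:=\HH^n_\ell\cap U$. As the quotient of $\rho'(F(Z),F(\Xi))$ by $\rho(Z,\Xi)$, the multiplier $A$ is defined near $(q,q)$ for every $q\in M$, and so is $\Delta$. Let $\epsilon=1$ in case (a) and $\epsilon=-1$ in case (b). Choose a ball $B\subset V$ centered at $p$ on which \eqref{basic} holds. By hypothesis,
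\begin{equation}\label{side}
\epsilon\,\rho'(F(Z),F(Z))>0,\qquad Z\in\Sg^n_\ell\cap B,
\end{equation}
and hence $\epsilon A(q,q)\ge0$ for $q\in M\cap B$.

We claim that $\epsilon A(q,q)>0$ for some $q\in M\cap B$. (This also follows from \cite[Lemma 4.1]{BH}; we give a direct proof.) Suppose not. For each $q\in M\cap B$, equation \eqref{L} applied to $F_q$ shows that the corresponding $L$ has null range. In both cases $\ell'<n-1$, so $L$ has a nontrivial kernel. Since the last component of $F_q$ vanishes on $Q_0$, it follows that $dF(q)$ is not injective. The $n\times n$ minors of $dF$ thus vanish on $M\cap B$, and therefore on $B$.

Choose $\Xi\in\Sg^n_\ell\cap B$ at which $dF$ has maximal rank, and so close to $p$ that $Q_\Xi$ meets $B$. By the rank theorem, there are distinct points $\Xi_j\to\Xi$ with $F(\Xi_j)=F(\Xi)$. By \eqref{basic}, the holomorphic function $\rho'(F(\cdot),F(\Xi))$ on $B$ vanishes on each of the distinct hyperplanes $Q_{\Xi_j}$, and these accumulate at $Q_\Xi$. The irreducible components of an analytic hypersurface are locally finite, so this function is identically zero. This contradicts \eqref{side} at $Z=\Xi$ and proves the claim.

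For $q$ as in the claim, Proposition \ref{rankone} applies to $F_q$ and gives $\Delta=0$ near $(q,q)$. Since $M$ is connected, $\Delta=0$ near $(0,0)$ by analytic continuation. Hence $|A(Z,0)|^2=\lambda A(Z,Z)=0$, and $g\equiv0$ by \eqref{g}. \qed

\section{Examples}

The bounds in Theorem \ref{main} are sharp, as was shown in \cite{BEH} by an example with $n=3$. The following mappings of Whitney type show that Proposition \ref{rankone} fails at $\tau=\ell$ for every $1\le\ell\le(n-1)/2$.

\begin{example}
The mapping
$$
\big((1-\tfrac i2w)z_1,\,z_2,\ldots,z_\ell,\ z_1z',\ z'',\ z_1z'',\ \tfrac12z_1w,\ w\big)
$$
sends $\HH^n_\ell$ into $\HH^{2n}_{2\ell}$ with multiplier $1+z_1\bar\xi_1$. The mapping
$$
\big(z_{\ell+1},\ldots,z_{n-2},\,(1-\tfrac i2w)z_{n-1},\ z_{n-1}z',\ z',\ z_{n-1}z'',\ \tfrac12z_{n-1}w,\ -w\big)
$$
sends $\HH^n_\ell$ into $\HH^{2n}_{n-1}$ with multiplier $-1+z_{n-1}\bar\xi_{n-1}$. Both assertions follow from $|1-\frac i2w|^2-|\frac12w|^2=1+\im w$. In each case $\tau=\ell$ and $\Delta\not\equiv0$. Neither image lies in a hyperplane. Since the elements of $\Aut_0(\HH^N_{\ell'})$ are linear fractional (see \cite{CM}), neither mapping can be brought to the form \eqref{nfa} or \eqref{nfb}.
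\end{example}

\end{document}
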